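\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dir}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{prb}{Problem}

\title{Nearly $k$-distance sets with many distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set in $\R^d$ is an $\ep$-nearly $k$-distance set if its distances are at least $1$ and can be covered by $k$ intervals of length $\ep$. Let $M_k(d)$ be the largest size that such sets can have for arbitrarily small $\ep$. Frankl and Kupavskii proved that $M_k(d)$ equals $m_k(d)$, the maximum size of a $k$-distance set, if $k\le3$ or if $d$ is large in terms of $k$. We settle the opposite regime: for every $d$ and all sufficiently large $k$,
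\[M_k(d)=\prod_{i=0}^{d-1}\Big(\Big\lfloor\frac{k+i}{d}\Big\rfloor+1\Big).\]
This solves one of their problems and proves their conjecture $M_k(d)=(k/d)^d+o(k^d)$. We also show that $M_k(d)=m_k(d)$ as soon as $d\ge4k^2$, and that $M_k(d)\le\binom{d+2k}{k}$ for all $k$ and $d$. In both regimes we obtain the exact answer to the Tur\'an-type problem of Erd\H os, Makai, Pach and Spencer on nearly equal distances.
\end{abstract}

\section{Introduction}

A \emph{$k$-distance set} is a set whose points determine at most $k$ distances, and $m_k(d)$ is the maximum size of such a set in $\R^d$. A set is \emph{separated} if all its distances are at least $1$. It is an \emph{$\ep$-nearly $k$-distance set} if all its distances lie in $\bigcup_{i=1}^k[t_i,t_i+\ep]$ for some $t_1,\dots,t_k\ge1$. Let $M_k(d)$ be the largest $M$ such that $\R^d$ contains an $\ep$-nearly $k$-distance set of size $M$ for every $\ep>0$. We write $T(n,s)$ for the number of edges of the balanced complete $s$-partite graph on $n$ vertices, and we put
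\[g_k(d)=\prod_{i=0}^{d-1}\Big(\Big\lfloor\frac{k+i}{d}\Big\rfloor+1\Big).\]
This is the maximum of $(k_1+1)\cdots(k_d+1)$ over non-negative integers $k_i$ with sum $k$. Our main result is as follows.

\begin{thm}\label{main}
For every $d\ge1$ there is a $k_0(d)$ with the following property. Suppose that either $k\ge k_0(d)$ and $M=g_k(d)$, or $d\ge4k^2$ and $M=m_k(d)$.
\begin{itemize}
\item[(i)] We have $M_k(d)=M$.
\item[(ii)] There are $c>0$ and $n_0$, depending on $k$ and $d$, such that for any $t_1,\dots,t_k\ge1$ a separated set of $n\ge n_0$ points in $\R^{d+1}$ has at most $T(n,M)$ pairs with distance in $\bigcup_{i=1}^k[t_i,t_i+cn^{1/(d+1)}]$. For suitable $t_i$ this bound is attained, already with intervals of length $1$.
\end{itemize}
\end{thm}

Frankl and Kupavskii \cite{FK} proved (i) and (ii) with $M=m_k(d)$ for $k\le3$, and for $d$ beyond an unspecified threshold, which in their proof is at least exponential in $k$. For fixed $d\ge2$ and large $k$, only the order of magnitude of $M_k(d)$ was known.

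Sections~\ref{s11}--\ref{s13} recall the earlier work and the conjectures of \cite{FK}. Section~\ref{s14} states our results in the stronger form from which Theorem~\ref{main} follows. The proofs are in Section~\ref{proofs}.

\subsection{Equal distances}\label{s11}

For all $k$ and $d$ we have
\begin{equation}\label{bbs}
\binom{d+1}{k}\le m_k(d)\le\binom{d+k}{k}.
\end{equation}
The lower bound comes from the $0/1$ vectors of weight $k$ in $\R^{d+1}$. The upper bound is due to Bannai, Bannai and Stanton \cite{BBS} and to Blokhuis \cite{Blok}, who refined the polynomial argument of Larman, Rogers and Seidel \cite{LRS}. For fixed $d$, estimating $m_k(d)$ is Erd\H os' distinct distances problem. Guth and Katz \cite{GK} proved $m_k(2)=O(k\log k)$, and a recent preprint \cite{OAI} gives $m_k(d)=O(k^{d/2})$ for $d\ge3$. Of these results we use only \eqref{bbs}.

\subsection{Nearly equal distances and flat sets}\label{s12}

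Let $M_k(d,n)$ be the maximum number of pairs with distance in $\bigcup_{i=1}^k[t_i,t_i+1]$, over all $t_i\ge1$ and all separated $n$-point sets in $\R^d$. Erd\H os, Makai, Pach and Spencer \cite{EMPS} showed that $M_1(d,n)=T(n,d)$ for large $n$. Erd\H os, Makai and Pach treated the cases $d=2$ \cite{EMP} and $k=2$ \cite{EMP2}.

Frankl and Kupavskii reduced the general case to a question about flat sets. A set $P\subset\R^{d'}$ is \emph{$(p,d,\alpha)$-flat} if some $d$-dimensional linear subspace $\Gamma_p$ makes an angle at most $\alpha$ with $q-p$ for every $q\in P\setminus\{p\}$. Let $N_k(d',d)$ be the largest $N$ such that, for all $\ep,\alpha>0$, some $\ep$-nearly $k$-distance set $P\subset\R^{d'}$ of size $N$ is $(p,d,\alpha)$-flat for every $p\in P$. Define $A_k(d',d)$ in the same way, but allow flatness to fail at up to two points.

\begin{thm}[{\cite[Proposition 8 and Theorem 28]{FK}}]\label{fkturan}
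For $k,d\ge1$ and $n\ge n_0(k,d)$,
\[T\big(n,N_k(d+1,d)\big)\le M_k(d+1,n)\le T\big(n,A_k(d+1,d)\big).\]
The upper bound also holds for intervals of length $cn^{1/(d+1)}$, where $c=c(k,d)>0$.
\end{thm}

\subsection{Constructions and conjectures}\label{s13}

A Cartesian product of $k_i$-distance sets of widely different diameters is an $\ep$-nearly $(\sum k_i)$-distance set \cite[Proposition 7]{FK}. Let $M'_k(d)$ be the maximum of $\prod_i m_{k_i}(d_i)$ subject to $\sum k_i=k$ and $\sum d_i=d$. The product of $d$ arithmetic progressions, which appears in \cite[Construction $1''$]{EMP2}, has $g_k(d)$ points. Hence, for $d'\ge d$,
\begin{equation}\label{chain}
\max\{m_k(d),g_k(d)\}\le M'_k(d)\le M_k(d)\le N_k(d',d)\le A_k(d',d).
\end{equation}
Frankl and Kupavskii proved that $N_k(d',d)\le2(k+1)^d$, and made two conjectures.

\begin{conj}[\cite{FK}]\label{c1}
With finitely many exceptions $(k,d)$, we have $N_k(d+1,d)=M_k(d)=M'_k(d)$.
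\end{conj}

\begin{conj}[\cite{FK}]\label{c2}
For fixed $d$ we have $M_k(d)=(k/d)^d+o(k^d)$.
\end{conj}

They also asked for the exact value of $M_k(d)$ when $d$ is fixed and $k$ is large \cite[Problem 4]{FK}.

\subsection{Main results}\label{s14}

Our first theorem solves this problem. It implies Conjecture~\ref{c2}, and it shows that Conjecture~\ref{c1} has finitely many exceptions in each dimension.

\begin{thm}\label{fixd}
If $d'\ge d\ge1$ and $k\ge k_0(d)$, then
\[A_k(d',d)=N_k(d',d)=M_k(d)=M'_k(d)=g_k(d).\]
\end{thm}

The proof of $M_k(d)=m_k(d)$ for large $d$ in \cite{FK} uses the inequalities $\binom{d+k-i}{k-i}\binom{d+i-1}{i-1}<\binom{d+1}{k}$. They force $d+1>k\binom{k-1}{i-1}$, which is exponential in $k$ for $i$ near $k/2$. We show that a quadratic threshold suffices.

\begin{thm}\label{larged}
If $k\ge1$ and $d'\ge d\ge4k^2$, then $A_k(d',d)=N_k(d',d)=M_k(d)=m_k(d)$.
\end{thm}

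The proof relies on an analogue of the upper bound in \eqref{bbs} that holds in the whole range.

\begin{thm}\label{poly}
For all $k\ge1$ and $d'\ge d\ge1$ we have $M_k(d)\le N_k(d',d)\le\binom{d+2k}{k}$.
\end{thm}

Theorem~\ref{main} follows at once from Theorems~\ref{fkturan}, \ref{fixd} and~\ref{larged}.

\section{Proofs}\label{proofs}

We first outline the arguments. Section~\ref{s21} is used throughout. Section~\ref{s22} is independent of Sections~\ref{s23} and~\ref{s24}.

\medskip
\textbf{Section~\ref{s21}:} We make $\ep$ and $\alpha$ infinitesimal. At the scale of its diameter, a set then looks like a finite real set, its \emph{shadow}, with a small \emph{cluster} at each point. Decompositions into clusters appear in \cite{EMP} and \cite[Lemma 14]{FK}. In \cite[Lemma 18]{FK}, a cluster loses a dimension when it is orthogonal to the direction of another cluster. We measure the failure of orthogonality by an integer, the \emph{height} of the cluster in that direction. Heights satisfy an inequality of Cauchy--Davenport type.

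\medskip
\textbf{Proof of Theorem~\ref{fixd}:} If the shadow is collinear, this inequality gives exactly the recursion satisfied by $g_k(d)$. If it is not, we show that all but $o(k^d)$ points lie in one cluster, and such a set cannot be extremal. The small clusters are handled by a packing argument. Two large clusters are impossible, because any two directions in which a large cluster sees other clusters are parallel or orthogonal. The main work in proving this is to exclude Cantor-like sets, which split into a few large clusters at scale after scale.

\medskip
\textbf{Proofs of Theorems~\ref{poly} and~\ref{larged}:} The polynomials of \cite{LRS} cannot be evaluated on the set itself, since the large distances magnify the errors. Instead we replace each cluster by a graded algebra in which heights bound orders of nilpotency. This costs one extra variable per scale. For $d\ge4k^2$, it then follows that a set with more than one scale has at most $\binom{d+1}{k}$ points.

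\subsection{Auxiliary lemmas}\label{s21}

Let $\F$ be the ultrapower of $\R$ with respect to a non-principal ultrafilter on $\mathbb N$. It is an ordered field containing $\R$, and its positive elements have square roots. A number or vector of bounded norm is infinitesimally close to a unique real one, its standard part $\st$. For $a,b\ge0$ in $\F$, write $a\preceq b$ if $a\le Kb$ for some real $K$. Write $a\asymp b$ if $a\preceq b\preceq a$, and $a\prec b$ if $b\preceq a$ fails.

A \emph{$k$-configuration} is a non-empty finite set $P\subset\F^D$, for any $D$, together with positive elements $t_1<\dots<t_k$ of $\F$ such that
\begin{itemize}
\item neither $t_1$ nor any difference $t_{i+1}-t_i$ is infinitesimal;
\item for distinct $p,q\in P$, the distance $\|p-q\|$ is infinitesimally close to one of the $t_i$, which we denote by $t(p,q)$.
\end{itemize}
For $p\ne q$ put $\dir{pq}=\st\big((q-p)/\|q-p\|\big)\in\R^D$. Let $V_p(P)$ be the span of the vectors $\dir{pq}$ with $q\in P\setminus\{p\}$. We call $P$ \emph{$d$-flat} if $\dim V_p(P)\le d$ for all $p\in P$, and \emph{almost $d$-flat} if this fails for at most two \emph{exceptional} points. For a subspace $U\subseteq\R^D$, we call $P$ \emph{$d$-flat over $U$} if $\dim(U+V_p(P))\le d$ for all $p\in P$. These properties pass to subsets.

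Let $f_k(d)$ and $a_k(d)$ be the suprema of the sizes of $d$-flat and of almost $d$-flat $k$-configurations. Both are non-decreasing in $k$, and $f_k(0)=1$.

\begin{lem}\label{transfer}
We have $N_k(d',d)\le f_k(d)$ and $A_k(d',d)\le a_k(d)$.
\end{lem}

\begin{proof}
Take sets of the given size with $\ep=\alpha=1/m$ for $m=1,2,\dots$. Number the points of each set so that those where flatness fails come first. The sequences of points define a set $P\subset\F^{d'}$ of the same size, and the left endpoints of the intervals define $t_1,\dots,t_k\ge1$. Among infinitesimally close $t_i$ keep only one, and append larger numbers to restore their number to $k$. If flatness holds at $p$ for all $m$, then the limit of the subspaces $\Gamma_p$ along the ultrafilter contains $V_p(P)$.
\end{proof}

For a non-zero $u\in\R^D$ and $p\ne q$, write $p<_uq$ if $\ip{\dir{pq}}{u}>0$. Equivalently, $\ip{q-p}{u}\ge c\|q-p\|$ for some real $c>0$. By the triangle inequality, $<_u$ is a strict partial order. The \emph{height} $h_u(S)$ is the largest size of a chain in $S$ for this order.

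\begin{lem}\label{slice}
Let $S$ be a $k$-configuration that is $d$-flat over $U$, and let $u_1,\dots,u_j\in U$ be linearly independent. Then $|S|\le f_k(d-j)\prod_{i=1}^jh_{u_i}(S)$.
\end{lem}

\begin{proof}
By Mirsky's theorem \cite{Mir}, $S$ can be partitioned into $h_{u_i}(S)$ antichains for $<_{u_i}$. Let $S'$ be a part of the common refinement of these $j$ partitions. For $p\in S'$, the space $V_p(S')$ lies in $U+V_p(S)$ and is orthogonal to $u_1,\dots,u_j$. So $S'$ is $(d-j)$-flat.
\end{proof}

Two non-empty subsets $S,Q$ of a configuration are \emph{remote} if $\diam S\prec\|p-q\|$ and $\diam Q\prec\|p-q\|$ for $p\in S$, $q\in Q$. In this case $\dir{qp}$ does not depend on $p$ and $q$. We call it the \emph{direction from $Q$ to $S$}.

\begin{lem}\label{remote}
Let $S,Q$ be remote, and let $u$ be the direction from $Q$ to $S$.
\begin{itemize}
\item[(i)] If $q\in Q$ and $p<_up'$ are in $S$, then $t(p',q)-t(p,q)$ is positive and $\asymp\|p'-p\|$.
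\item[(ii)] On $S\times Q$ the function $t$ takes at least $h_u(S)+h_u(Q)-1$ values.
\end{itemize}
\end{lem}

\begin{proof}
We have $\|p'-q\|-\|p-q\|=\ip{p'-p}{v}$, where $v=(p+p'-2q)/(\|p-q\|+\|p'-q\|)$ has standard part $u$. Since $\|p'-p\|$ is not infinitesimal, the quotient $(t(p',q)-t(p,q))/\|p'-p\|$ has standard part $\ip{\dir{pp'}}{u}>0$. This proves (i).

For (ii), take longest chains $p_1<_u\dots<_up_a$ in $S$ and $q_1>_u\dots>_uq_b$ in $Q$. By (i), applied to both sets,
\[t(p_1,q_1)<\dots<t(p_a,q_1)<t(p_a,q_2)<\dots<t(p_a,q_b).\qedhere\]
\end{proof}

The case of (ii) in which $t$ takes two values is essentially \cite[Claim 27]{FK}.

Let $P$ be a $k$-configuration with $|P|\ge2$ and diameter $\Delta$, and fix $p_0\in P$. The \emph{shadow} $X\subset\R^D$ of $P$ is the image of the map $p\mapsto\st((p-p_0)/\Delta)$. The fibres $C_x$, $x\in X$, are the \emph{clusters} of $P$. There are at least two, and any two are remote. The direction from $C_x$ to $C_y$ is a positive multiple of $y-x$. We have $0\in X$, and $W=\spn X$ is contained in every $V_p(P)$. In particular, if $P$ is $d$-flat over $U$, then its clusters are $d$-flat over $U+W$.

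For a distance $\delta>0$ occurring in $X$, let the \emph{weight} $w(\delta)\ge1$ be the number of $i$ for which $t_i/\Delta$ is infinitesimally close to $\delta$. Put $\kappa=\kappa(P)=\sum_\delta w(\delta)$. These $\kappa$ values $t_i$ do not occur inside clusters, so each cluster is a $(k-\kappa)$-configuration. We use the notation $X,C_x,W,w,\kappa$ throughout.

\begin{lem}\label{clusters}
Let $P$ be a $k$-configuration with $|P|\ge2$.
\begin{itemize}
\item[(i)] For distinct $x,y\in X$ we have $h_{y-x}(C_x)+h_{y-x}(C_y)\le w(\|x-y\|)+1$.
\item[(ii)] If $X$ lies on a line with direction $e$, then $\sum_xh_e(C_x)\le\kappa+1$.
\item[(iii)] We have $h_u(P)=\sum_a\max\{h_u(C_x):\ip ux=a\}$, where $a$ runs over the values of $\ip u\cdot$ on $X$.
\item[(iv)] If $P$ is $d$-flat, $x,y_1,\dots,y_j\in X$, and the vectors $y_i-x$ are linearly independent, then $|C_x|\le f_{k-\kappa}(d-j)\prod_{i=1}^jw(\|x-y_i\|)$.
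\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Lemma~\ref{remote}(ii). For (ii), let $y$ be an endpoint of $X$. Its distances to the other points of $X$ are distinct, so
\[\kappa\ge\sum_{x\ne y}\big(h_e(C_x)+h_e(C_y)-1\big)\ge\sum_xh_e(C_x)-1.\]
Part (iii) holds because, for $p\in C_x$ and $q\in C_y$ with $x\ne y$, we have $p<_uq$ if and only if $\ip ux<\ip uy$. Part (iv) follows from (i) and Lemma~\ref{slice}.
\end{proof}

\begin{lem}\label{crude}
For $k\ge1$ we have $f_k(d)\le(4k)^d$.
\end{lem}

\begin{proof}
We use induction on $d$. Let $P$ be $d$-flat with $|P|\ge2$, and let $r=\dim W\ge1$. Choose an $r$-dimensional simplex with vertices in $X$. Each $x\in X$ lies outside the affine hull of one of its $r+1$ facets. If $y_1,\dots,y_r$ are the vertices of that facet, then the vectors $y_i-x$ are independent, and the distances $\|x-y_i\|$ leave at most two possibilities for $x$. Lemma~\ref{clusters}(iv) gives $|P|\le2(r+1)\kappa^r(4k)^{d-r}\le(4k)^d$.
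\end{proof}

\begin{lem}\label{almost}
Let $P$ be almost $d$-flat with $|P|\ge3$. Then $\dim W\le d$. Moreover, by deleting at most one point we obtain a $d$-flat configuration with the same weights and, up to translation, the same shadow.
\end{lem}

\begin{proof}
Some point is not exceptional, so $\dim W\le d$. If $\{p\}$ is a cluster, then $V_p(P)=W$. Hence an exceptional point is never alone in its cluster, and deleting one changes neither the shadow nor the weights.

The remaining set $P'$ has at most one exceptional point. Suppose that $p$ is one, and let $q\in P'\setminus\{p\}$ be nearest to $p$. For $z\in P'\setminus\{p\}$ we have $z-p=(z-q)+(q-p)$, and both summands have norm at most $2\|z-p\|$. Dividing by $\|z-p\|$ and taking standard parts gives $\dir{pz}\in V_q(P')$. So $q$ is exceptional too, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{fixd}}\label{s22}

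In Lemmas~\ref{light}--\ref{orth} and Proposition~\ref{onecluster}, the dimension $d$ is fixed and $k$ runs over an infinite set of positive integers, on which we fix a non-principal ultrafilter. All objects may depend on $k$, except those called constants. Limits and the symbols $o,O,\Omega$ refer to this ultrafilter, and assertions are made for a set of $k$ that belongs to it. Thus every bounded real quantity has a limit, and every bounded integer may be regarded as a constant. The relations $\preceq,\prec,\asymp$ keep their meaning in $\F$ for each $k$ separately.

A $d$-flat $k$-configuration is \emph{dense} if it has $\Omega(k^d)$ points. Otherwise it has $o(k^d)$ points. It is \emph{diffuse} if it is dense and its largest cluster is not.

\begin{lem}\label{light}
Let $P$ be a $d$-flat $k$-configuration whose shadow $X$ is not collinear. If $Y\subseteq X$ and $\max_{x\in Y}|C_x|=o(k^d)$, then $\sum_{x\in Y}|C_x|=o(k^d)$. In particular, a diffuse configuration has a collinear shadow.
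\end{lem}

\begin{proof}
Define a measure on $X$ by $\nu(x)=|C_x|/k^d$, and put $\bar w=w/k$. Then $\sum_\delta\bar w(\delta)\le1$. By Lemmas~\ref{clusters}(iv) and~\ref{crude},
\begin{equation}\label{nu}
\nu(x)\le4^d\prod_{i}\bar w(\|x-y_i\|)\quad\text{whenever $y_i\in X$ and the vectors $y_i-x$ are independent.}
\end{equation}
Suppose that $\lim\nu(Y)>0$. Choose an affine subspace $\Lambda\subseteq W$ of the least possible dimension $j$ with $\lim\nu(Y\cap\Lambda)>0$, and replace $Y$ by $Y\cap\Lambda$. Then $j\ge1$ and $|Y|\to\infty$. The part of $Y$ in any proper affine subspace of $\Lambda$ has measure $o(1)$.

\medskip
\textbf{Case 1:} $j=1$. Take $y\in Y$ and $y'\in X\setminus\Lambda$. At most two points of $\Lambda$ lie at a given distance from a given point. By \eqref{nu} and the Cauchy--Schwarz inequality,
\[\sum_{x\in Y\setminus\{y\}}\sqrt{\nu(x)}\le2^d\sum_{x\in Y\setminus\{y\}}\sqrt{\bar w(\|x-y\|)\,\bar w(\|x-y'\|)}\le2^{d+1}.\]
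Since $\max_{x\in Y}\nu(x)\to0$, we get $\nu(Y)\to0$, a contradiction.

\medskip
\textbf{Case 2:} $j\ge2$. Place non-overlapping intervals $I_\delta$ of length $\bar w(\delta)$ in $[0,1]$, in increasing order of $\delta$. Let $\omega(\delta)$ be the midpoint of $I_\delta$, and put $\omega(0)=0$. Let $\xi$ be a random point of $Y$ with distribution proportional to $\nu$, and fix a constant $0<\eta<1$. We claim that there are distinct $y_1,y_2\in Y$ with
\begin{equation}\label{close}
\mathbb E\,\big|\omega(\|\xi-y_1\|)-\omega(\|\xi-y_2\|)\big|\le\eta^2.
\end{equation}
We use Dudley's packing argument \cite{Dud}. Let $\tau$ be uniform in $[0,1]$ and independent of $\xi$. The random set $\{y\in Y:\omega(\|\xi-y\|)\le\tau\}$ is the intersection of $Y$ with a ball. The left side of \eqref{close} is the probability that it contains exactly one of $y_1,y_2$. If the claim fails, then with positive probability $m=\lceil2\eta^{-2}\ln|Y|\rceil$ independent copies of this set separate all pairs of points of $Y$. The lifting $y\mapsto(y,\|y\|^2)$ turns balls in $\Lambda$ into half-spaces in $\R^{j+1}$, and $m$ hyperplanes cut $\R^{j+1}$ into at most $(m+1)^{j+1}$ cells. So $|Y|\le(m+1)^{j+1}$, which contradicts $|Y|\to\infty$. This proves the claim.

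Extend $y_1,y_2$ to affinely independent points $y_1,\dots,y_j\in Y$. Discard the points of $Y$ that lie in their affine hull or are equidistant from $y_1$ and $y_2$. These have measure $o(1)$. Discard also the points $x$ with $|\omega(\|x-y_1\|)-\omega(\|x-y_2\|)|>\eta$. By \eqref{close}, these have measure at most $\eta\,\nu(Y)$. Each sequence of distances $\delta_i=\|x-y_i\|$, $1\le i\le j$, corresponds to at most two remaining points $x$. Summing \eqref{nu}, we obtain
\[(1-\eta)\nu(Y)-o(1)\le2\cdot4^d\sum_{\substack{\delta_1\ne\delta_2\\|\omega(\delta_1)-\omega(\delta_2)|\le\eta}}\bar w(\delta_1)\bar w(\delta_2).\]
For each term, the half-lengths of $I_{\delta_1}$ and $I_{\delta_2}$ add up to at most $\eta$. So the rectangles $I_{\delta_1}\times I_{\delta_2}$ lie in $\{(a,b)\in[0,1]^2:|a-b|\le2\eta\}$, and the sum is at most $4\eta$. As $\eta$ was arbitrary, $\lim\nu(Y)=0$, a contradiction.
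\end{proof}

The next two lemmas exclude Cantor-like sets.

\begin{lem}\label{chainlem}
Let $S,Q$ be remote subsets of a $k$-configuration, and let $u$ be the direction from $Q$ to $S$. Suppose that $h_u(S)$ and $h_u(Q)$ are $\Omega(k)$. Then $S$ contains a $<_u$-chain $R$ with $\Omega(k)$ points whose largest cluster has $o(k)$ points.
\end{lem}

\begin{proof}
Take chains $p_1<_u\dots<_up_{2n}$ in $S$ and $q_1>_u\dots>_uq_{2n}$ in $Q$, where $n=\Omega(k)$. Define $F(i,j)\in[k]$ by $t(p_i,q_j)=t_{F(i,j)}$. By Lemma~\ref{remote}(i), $F$ is strictly increasing in each variable, and
\begin{equation}\label{incr}
\|p_{i+s}-p_i\|\asymp t_{F(i+s,j)}-t_{F(i,j)},\qquad\|q_{j+s}-q_j\|\asymp t_{F(i,j+s)}-t_{F(i,j)}.
\end{equation}
In particular, $\|p_b-p_a\|\preceq\|p_{b'}-p_{a'}\|$ when $a'\le a\le b\le b'$. The same holds for the second chain.

\medskip
\textbf{Step 1:} \emph{comparing the two chains.} Fix a constant integer $K\ge4k/n$. Call $(i,j)\in[n]^2$ \emph{bad} if for some $s\in[n]$ we have
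\[F(i+s,j)-F(i,j)>Ks\quad\text{or}\quad F(i,j+s)-F(i,j)>Ks.\]
For fixed $j$, cover the indices $i$ of the first kind greedily from the left by disjoint intervals $[i,i+s)$ with $F(i+s,j)-F(i,j)>Ks$. Their total length is at most $k/K$. The second kind is symmetric, so there are at most $2nk/K\le n^2/2$ bad pairs.

Fix $j$ such that the set $G=\{i\in[n]:(i,j)\text{ is not bad}\}$ has at least $n/2$ elements. Put $\rho(s)=\|q_{j+s}-q_j\|$. For $i\in G$ and $1\le s\le n/K$ we have $F(i+s,j)\le F(i,j)+Ks\le F(i,j+Ks)$, and likewise $F(i,j+s)\le F(i+Ks,j)$. By \eqref{incr},
\begin{equation}\label{compare}
\|p_{i+s}-p_i\|\preceq\rho(Ks)\qquad\text{and}\qquad\rho(s)\preceq\|p_{i+Ks}-p_i\|.
\end{equation}

\textbf{Step 2:} \emph{$\rho$ keeps its order of magnitude on a long range.} Let $G^*$ be the set of constants $z\in[0,1]$ whose distance from $\frac1nG$ tends to $0$. This set is closed. By compactness, each fixed neighbourhood of $G^*$ contains $\frac1nG+[-\frac1n,0]$, so $G^*$ has Lebesgue measure at least $1/2$. By the Lebesgue density theorem, there are constants $z\in G^*$ and $0<\tau_0<1/K$ such that
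\begin{equation}\label{density}
[z,z+K\tau]\setminus G^*\text{ has measure less than }\tau/K\text{ for all }0<\tau\le\tau_0.
\end{equation}
Put $s_1=\lfloor\tau_0n\rfloor$, and let $s_0$ be the least positive integer with $\rho(s_0)\asymp\rho(s_1)$. We claim that $s_0=o(n)$.

Suppose that $\tau=\lim s_0/n>0$, and choose $i\in G$ with $i/n\to z$. By \eqref{compare} and the triangle inequality, there is an $l$ with $i\le l<i+Ks_0$ and $\rho(s_0)\preceq\|p_{l+1}-p_l\|$. Put $s=\lfloor(s_0-1)/K\rfloor$. An element $i'\in G$ with $l-s<i'\le l$ would give
\[\|p_{l+1}-p_l\|\preceq\|p_{i'+s}-p_{i'}\|\preceq\rho(Ks)\prec\rho(s_0).\]
So $(l-s,l]$ is disjoint from $G$, and in particular $i\le l-s$. In the limit we obtain an open interval of length $\tau/K$ in $[z,z+K\tau]\setminus G^*$. This contradicts \eqref{density}.

\medskip
\textbf{Step 3:} \emph{choosing $R$.} Some interval $J$ of $\lfloor s_1/K\rfloor$ consecutive integers contains $\Omega(k)$ elements of $G$. Let $R=\{p_i:i\in G\cap J\}$. By \eqref{compare}, we have $\diam R\preceq\rho(s_1)\asymp\rho(s_0)$, while $\rho(s_0)\preceq\|p_{i'}-p_i\|$ whenever $i,i'\in G\cap J$ and $i'-i\ge Ks_0$. Hence each cluster of $R$ has at most $Ks_0=o(k)$ points.
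\end{proof}

\begin{lem}\label{diffuse}
Every dense $d$-flat $k$-configuration $P$, where $d\ge1$, has a diffuse subset.
\end{lem}

\begin{proof}
Suppose that $P$ has no diffuse subset.

\medskip
\textbf{Step 1:} \emph{every dense $S\subseteq P$ contains two remote dense sets.} Let $S_0=S$, let $S_{i+1}$ be a largest cluster of $S_i$, and stop at the first $m$ with $|S_m|\le|S|/2$. For $i\le m-2$, Lemmas~\ref{clusters}(iv) and~\ref{crude} give $|S|/2<|S_{i+1}|\le\kappa(S_i)(4k)^{d-1}$. Since $\sum_i\kappa(S_i)\le k$, we have $m=O(1)$. So $S_i\setminus S_{i+1}$ is dense for some $i<m$.

If the second largest cluster of $S_i$ were not dense, then $S_i\setminus S_{i+1}$ would be a union of at least two clusters of $S_i$. These would be its own clusters, so it would be diffuse. Hence the two largest clusters of $S_i$ are dense, as required.

\medskip
\textbf{Step 2:} \emph{choosing coordinates.} Choose dense sets $S,Q_1,\dots,Q_r\subseteq P$ such that each $Q_i$ is remote from $S$, the directions $u_i$ from $Q_i$ to $S$ are linearly independent, and $r$ is as large as possible. Then $1\le r\le d$, and any dense subset of $S$ can take the place of $S$. Fix $q_i\in Q_i$, and put $\phi_i(p)=t(p,q_i)$ for $p\in S$.

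Both $S$ and $Q_i$ are $d$-flat over $\spn(u_i)$. By Lemmas~\ref{slice} and~\ref{crude}, their dense subsets have height $\Omega(k)$ in direction $u_i$. By Lemma~\ref{remote}(i), each fibre of $\phi_i$ is a $<_{u_i}$-antichain, so it has at most $(4k)^{d-1}$ points.

We now shrink $S$ for $i=1,\dots,r$ in turn. First delete the fibres of $\phi_i$ with fewer than $|S|/(2k)$ points, which leaves at least half of $S$. Next apply Lemma~\ref{chainlem} to the remaining set and $Q_i$, obtaining a chain $R_i$. Finally keep only the fibres that meet $R_i$. There are $|R_i|=\Omega(k)$ of them, so $S$ stays dense. At the end, $\phi_i(S)\subseteq\phi_i(R_i)$ for all $i$. Moreover, by Lemma~\ref{remote}(i),
\begin{equation}\label{phi}
|\phi_i(p)-\phi_i(p')|\asymp\|p-p'\|\qquad\text{for }p,p'\in R_i.
\end{equation}

\textbf{Step 3:} \emph{the contradiction.} By Step 1, the final set $S$ contains remote dense sets $S',S''$. By the maximality of $r$, the direction from $S''$ to $S'$ lies in $\spn(u_1,\dots,u_r)$. So it is not orthogonal to some $u_i$. Points $p'\in S'$ and $p''\in S''$ are then comparable in $<_{u_i}$. By Lemma~\ref{remote}(i) and \eqref{phi},
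\[\diam S'\prec\|p'-p''\|\asymp|\phi_i(p')-\phi_i(p'')|\preceq\diam R_i.\]
By the triangle inequality, any two values of $\phi_i$ on $S'$ differ by an amount $\preceq\diam S'\prec\diam R_i$. By \eqref{phi}, they are all attained on a single cluster of $R_i$. So $S'$ meets $o(k)$ fibres of $\phi_i$ and has $o(k^d)$ points, a contradiction.
\end{proof}

\begin{lem}\label{orth}
Let $u,v$ be non-zero vectors, and let $S$ be a $k$-configuration with $\Omega(k^d)$ points that is $d$-flat over $\spn(u,v)$. If $h_u(S)\le k$ and $h_v(S)\le k$, then $u$ and $v$ are parallel or orthogonal.
\end{lem}

\begin{proof}
We use induction on $d$. For $d=1$ the vectors are parallel, so let $d\ge2$. By Lemma~\ref{diffuse} we may assume that $S$ is diffuse. By Lemma~\ref{light}, its shadow lies on a line, with direction $e$, say. By Lemma~\ref{clusters}(ii) and (iii), $h_e(S)=\sum_xh_e(C_x)\le k+1$.

Suppose that $u$ is neither parallel nor orthogonal to $e$. Then $\sum_xh_u(C_x)=h_u(S)\le k$ by Lemma~\ref{clusters}(iii). Lemmas~\ref{slice} and~\ref{crude} and the Cauchy--Schwarz inequality give
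\[\sum_x\sqrt{|C_x|}\le(4k)^{(d-2)/2}\sum_x\sqrt{h_u(C_x)h_e(C_x)}=O(k^{d/2}).\]
Since $\max_x|C_x|=o(k^d)$, this gives $|S|=o(k^d)$, a contradiction. So $u$ is parallel or orthogonal to $e$, and the same holds for $v$.

If one of $u,v$ is parallel to $e$, we are done. Otherwise both are orthogonal to $e$. Take a $<_e$-antichain $S'\subseteq S$ with at least $|S|/(k+1)=\Omega(k^{d-1})$ points. For $p\in S'$, the space $\spn(u,v)+V_p(S')$ is orthogonal to $e$, whereas $e\in V_p(S)$. Thus $S'$ is $(d-1)$-flat over $\spn(u,v)$, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{onecluster}
If the shadow of a $d$-flat $k$-configuration is not collinear, then all but $o(k^d)$ of its points lie in one cluster.
\end{prop}

\begin{proof}
Suppose that two clusters $C_x,C_y$ are dense, and take $z\in X$ outside the line $xy$. The triangle $xyz$ has at most one right angle, so we may assume that $u=y-x$ and $v=z-x$ are not orthogonal. They are not parallel either. The cluster $C_x$ is $d$-flat over $\spn(u,v)$, and its heights in both directions are at most $k$ by Lemma~\ref{clusters}(i). This contradicts Lemma~\ref{orth}. So the second largest cluster is not dense, and we can apply Lemma~\ref{light} to all clusters except the largest.
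\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixd}]
By \eqref{chain} and Lemma~\ref{transfer}, it suffices to prove that $a_k(d)\le g_k(d)$ for large $k$. We use induction on $d$.

Let $P$ be an almost $d$-flat $k$-configuration with $|P|\ge3$. Suppose first that its shadow lies on a line with direction $e$. By Lemma~\ref{clusters}(ii), $P$ can be partitioned into at most $\kappa+1$ antichains for $<_e$, each contained in a cluster. For such an antichain $S$ and a point $p\in S$ that is not exceptional in $P$, we have $\dim V_p(S)\le d-1$.

If $d=1$, the shadow is always collinear by Lemma~\ref{almost}. All the antichains are singletons, except that the two exceptional points may form one of them, in which case $\kappa\le k-1$. Hence $a_k(1)\le k+1$ for all $k\ge1$.

Now let $d\ge2$, and suppose that $a_l(d-1)\le g_l(d-1)$ for $l\ge l_0$. The partition gives
\[|P|\le(\kappa+1)\,a_{k-\kappa}(d-1)\le\max\big\{g_k(d),\,(k+1)g_{l_0}(d-1)\big\}.\]
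Therefore, for large $k$,
\begin{equation}\label{collinear}
|P|\le g_k(d)\quad\text{whenever the shadow of $P$ is collinear.}
\end{equation}

Let $\sigma=\limsup_{k\to\infty}f_k(d)/k^d$, so that $d^{-d}\le\sigma\le4^d$. We claim that there is no sequence of $d$-flat $k$-configurations $P$ with non-collinear shadows such that $k\to\infty$ and $|P|/k^d\to\sigma$. Given such a sequence, take limits along a non-principal ultrafilter on its values of $k$. By Proposition~\ref{onecluster}, the largest cluster $C$ satisfies $|C|/k^d\to\sigma$. Since $|C|\le\kappa(4k)^{d-1}$, we have $\kappa\ge ck$ for a constant $0<c<1$. But then
\[|C|\le f_{\lfloor(1-c)k\rfloor}(d)\le\big((1-c)^d\sigma+o(1)\big)k^d,\]
a contradiction.

The claim and \eqref{collinear} show that $\sigma=d^{-d}$. Finally, suppose that $a_k(d)>g_k(d)$ for infinitely many $k$. By \eqref{collinear}, the corresponding configurations have non-collinear shadows when $k$ is large. Lemma~\ref{almost} turns them into $d$-flat configurations with non-collinear shadows and at least $g_k(d)=(\sigma+o(1))k^d$ points. This contradicts the claim.
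\end{proof}

\subsection{Proof of Theorem~\ref{poly}}\label{s23}

All algebras below are commutative $\R$-algebras with unit.

\begin{lem}\label{algebra}
Let $P$ be a $k$-configuration that is $d$-flat over $U$. Then there are a graded algebra $\mathcal R$ of dimension $|P|$ and a linear map $\ell\colon U\to\mathcal R_1$ such that:
\begin{itemize}
\item[(i)] $\mathcal R_0=\R$, the algebra is generated by $\mathcal R_1$, and $\mathcal R_i=0$ for $i>k$;
\item[(ii)] $\mathcal R_1$ is spanned by $\ell(U)$ and at most $d-\dim U+k$ further elements;
\item[(iii)] $\ell(u)^{h_u(P)}=0$ for every non-zero $u\in U$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $|P|$. For $|P|=1$ take $\mathcal R=\R$ and $\ell=0$.

Let $|P|\ge2$ and $U'=U+W$. Each cluster $C_x$ is a $(k-\kappa)$-configuration that is $d$-flat over $U'$. Let $\mathcal R^x$ and $\ell_x$ be the algebra and the map given by induction. Let $b_{x,1},\dots,b_{x,N}$ be the further elements in (ii), padded with zeros so that $N=d-\dim U'+k-\kappa$. The algebra $\mathcal A=\prod_{x\in X}\mathcal R^x$ has dimension $|P|$. Consider its elements
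\[z(u)=\big(\ip ux+\ell_x(u)\big)_{x}\quad(u\in U'),\qquad b_i=(b_{x,i})_{x}\quad(i\le N),\qquad\zeta=\big(\|x\|^2+2\ell_x(x)\big)_{x}.\]
Let $\mathcal A_m$ be the space of polynomials of degree at most $m$ in these elements, with $\mathcal A_{-1}=0$.

We claim that $\mathcal A_k=\mathcal A$. Fix $y\in X$. The $x$-component of $\zeta-2z(y)+\|y\|^2$ is $\|x-y\|^2+2\ell_x(x-y)$. Put
\[E_y=\prod_\delta\big(\zeta-2z(y)+\|y\|^2-\delta^2\big)^{w(\delta)}\in\mathcal A_\kappa.\]
The $y$-component of $E_y$ is a non-zero real number. For $x\ne y$, its $x$-component is divisible by $\ell_x(x-y)^{w(\|x-y\|)}$. This vanishes by Lemma~\ref{clusters}(i) and property (iii) of $\mathcal R^x$. By properties (i) and (ii) of $\mathcal R^y$, every element of $\mathcal R^y$ is the $y$-component of an element of $\mathcal A_{k-\kappa}$. Hence $E_y\mathcal A_{k-\kappa}$ is the whole factor $\mathcal R^y$, and the claim follows.

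Let $\mathcal R=\bigoplus_m\mathcal A_m/\mathcal A_{m-1}$ be the associated graded algebra, and let $\ell(u)$ be the class of $z(u)$ in $\mathcal R_1$. The claim gives $\dim\mathcal R=|P|$ and (i). Property (ii) holds because
\[(\dim U'-\dim U)+N+1\le d-\dim U+k.\]
For (iii), put $H_a=\max\{h_u(C_x):\ip ux=a\}$ for each value $a$ of $\ip u\cdot$ on $X$. Every component of $\prod_a(z(u)-a)^{H_a}$ vanishes. By Lemma~\ref{clusters}(iii), this product is a monic polynomial in $z(u)$ of degree $h_u(P)$. Therefore $\ell(u)^{h_u(P)}=0$.
\end{proof}

For $U=\{0\}$, the algebra $\mathcal R$ is spanned by the monomials of degree at most $k$ in $d+k$ elements. So
\begin{equation}\label{fbound}
f_k(d)\le\binom{d+2k}{k}\qquad\text{for all }k,d\ge0,
\end{equation}
and Theorem~\ref{poly} follows from Lemma~\ref{transfer}.\qed

\subsection{Proof of Theorem~\ref{larged}}\label{s24}

Let $d\ge4k^2$, and let $P$ be an almost $d$-flat $k$-configuration with $|P|\ge3$. By \eqref{chain} and Lemma~\ref{transfer}, it suffices to show that $|P|\le m_k(d)$. By Lemma~\ref{almost}, $r=\dim W\le d$. Let $s$ be the number of distances in $X$, so that $1\le s\le\kappa$, and put $l=k-\kappa$. If $l=0$, then all clusters are singletons and $|P|=|X|\le m_k(d)$. So assume that $l\ge1$.

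Put $L=d+3k/2$. Since $L>4k^2$,
\[\binom{d+1}{k}=\frac{L^k}{k!}\prod_{i=0}^{k-1}\Big(1-\frac{3k/2-1+i}{L}\Big)\ge\frac{L^k}{k!}\Big(1-\frac{2k^2}{L}\Big)>\frac{L^k}{2\,k!}.\]
Use Lemma~\ref{almost} to make $P$ $d$-flat by deleting at most one point. By \eqref{bbs} and the strict inequality above, it is enough to prove that now
\begin{equation}\label{goal}
|P|\le\frac{L^k}{2\,k!}.
\end{equation}
We use the bound $\binom nm\le\big(n-\frac{m-1}2\big)^m/m!$ for $m\le n$, which follows from the AM--GM inequality.

\medskip
\textbf{Case 1:} $\kappa=s$. All weights equal $1$, and $s+l=k$. By \eqref{bbs}, Lemma~\ref{clusters}(iv) and \eqref{fbound},
\[|P|\le\binom{r+s}{s}\binom{d-r+2l}{l}\le\frac{\big(r+\frac{s+1}2\big)^s\big(d-r+\frac{3l+1}2\big)^l}{s!\,l!}.\]
The two bases add up to at most $L$. Hence $|P|\le\frac{L^k}{k!}\binom ks\theta^s(1-\theta)^l$ for some $0<\theta<1$. The numbers $\pi_i=\binom ki\theta^i(1-\theta)^{k-i}$ have sum $1$, and
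\[\pi_{s-1}+\pi_{s+1}\ge2\sqrt{\pi_{s-1}\pi_{s+1}}=2\pi_s\sqrt{\frac{sl}{(s+1)(l+1)}}\ge\pi_s.\]
So $\pi_s\le1/2$, and \eqref{goal} follows.

\medskip
\textbf{Case 2:} $\kappa>s$. Let $b$ be the number of distances of weight at least $3$, so that $\kappa-s\ge\max\{1,2b\}$. For $x\in X$, let $U_x$ be the span of those vectors $y-x$, $y\in X\setminus\{x\}$, for which $h_{y-x}(C_x)=1$. By Lemma~\ref{slice} and \eqref{fbound},
\begin{equation}\label{cx}
|C_x|\le\binom{d-\dim U_x+2l}{l}.
\end{equation}

Let $X_j=\{x\in X:\dim U_x\le j\}$. Join distinct $x,y\in X_j$ by an edge if $w(\|x-y\|)\le2$. By Lemma~\ref{clusters}(i), every edge satisfies $y\in x+U_x$ or $x\in y+U_y$. By \eqref{bbs}, each plane $x+U_x$ with $x\in X_j$ contains at most $\binom{j+s}{s}$ points of $X$, including $x$. So the graph has average degree at most $2\binom{j+s}{s}-2$. By Tur\'an's theorem, it has an independent set of size at least $|X_j|/\big(2\binom{j+s}{s}\big)$. An independent set is a $b$-distance set, so \eqref{bbs} gives
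\[|X_j|\le2\binom{d+b}{b}\binom{j+s}{s}\le2L^b\binom{j+s}{s}.\]
The right side of \eqref{cx} decreases as $\dim U_x$ grows. Summation by parts and the Vandermonde convolution therefore give
\[|P|\le2L^b\sum_{j=0}^d\binom{j+s-1}{s-1}\binom{d-j+2l}{l}\le2L^b\binom{d+s+2l}{s+l}\le2L^b\frac{L^{s+l}}{(s+l)!}.\]
Since $s+l=k-(\kappa-s)$, we conclude that
\[|P|\le2L^b\Big(\frac kL\Big)^{\kappa-s}\frac{L^k}{k!}.\]
The coefficient of $L^k/k!$ is at most $2k/L$ if $b=0$, and at most $2(k^2/L)^b$ if $b\ge1$. Both are at most $1/2$, which proves \eqref{goal}.\qed

\section{Concluding remarks}

We have not settled Conjecture~\ref{c1} in full. It remains open for $k\ge4$ with $\sqrt d/2<k<k_0(d)$, and our proof gives no explicit value of $k_0(d)$. Two examples show where the methods above reach their limits.

First, the error term in Proposition~\ref{onecluster} admits no power saving, even in the plane. Fix $m$. For $1\le i\le m$ put $n_i=2^{s_i}$, where $s_i=\lceil m^2/((m-i+1)(m-i+2))\rceil$, and let $N=\prod_in_i$. Consider the $N^2$ points $\sum_i\lambda_ix_i$ with $x_i\in[n_i]^2$, where $\lambda_m=1$ and $\lambda_{i+1}^2\prec\lambda_i$. A difference $\sum_{j\ge i}\lambda_jz_j$ with $z_i\ne0$ has length infinitesimally close to
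\[\lambda_i\|z_i\|+\sum_{j>i}\lambda_j\frac{\ip{z_i}{z_j}}{\|z_i\|}.\]
For given $i$, this takes at most $2n_i^2\prod_{j>i}4n_in_j\le16^mN$ values, since $(m-i+1)s_i-\sum_{j<i}s_j\le2m$. So we may take $k=m16^mN$. As $N\ge2^{m^2/2}$, the configuration has $k^2e^{-O(\sqrt{\log k})}$ points. Its shadow is a square with four equal clusters.

Second, the proof of Theorem~\ref{larged} shows that a configuration with more than one scale has at most $\binom{d+1}k$ points. This is false when $4\le k\le d$ and $k(k-1)(k-2)>d^2$. Indeed, for large $\lambda$ take the points $\lambda e_i+\sum_{a\in A}e_a$, where $i\in[d+1]$ and $A\subseteq[d+1]\setminus\{i\}$ has size $k-3$. They lie in a hyperplane of $\R^{d+1}$. Points with the same $i$ determine at most $k-3$ distances. All other distances are $\sqrt2\lambda-j/\sqrt2+o(1)$ with $j\in\{0,1,2\}$. Hence
\[M_k(d)\ge(d+1)\binom d{k-3}=\frac{k(k-1)(k-2)}{(d-k+2)(d-k+3)}\binom{d+1}k.\]

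We end with two questions.

\begin{prb}
Can one take $k_0(d)=O(d)$ in Theorem~\ref{fixd}?
\end{prb}

\begin{prb}
Is $M_k(d)\le\binom{d+k}{k}$ for all $k$ and $d$?
\end{prb}

\end{document}
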